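\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\inact}{inact}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hall-Littlewood polynomials]{Closed Macdonald formulas for Hall-Littlewood polynomials of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the contribution of a tableau to the Gaussent-Littelmann formula in types $B_n$ and $C_n$, as asked for by Klostermann. Unlike in type $A_n$, this contribution need not be a product of cyclotomic polynomials. We then prove formulas for the Hall-Littlewood polynomials of types $B_n$, $C_n$ and $D_n$ which, like Macdonald's, have exactly one explicit product for each vector of a weight basis. In type $C_n$ the sum is over King tableaux, and the summand is Macdonald's weight times factors $1-t^{2j}$ read off from the first column.
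\end{abstract}

\maketitle

\section{Introduction}
The Hall-Littlewood polynomial $P_\lambda$ of a root system interpolates between the character of the irreducible module $V(\lambda)$ at $t=0$ and the orbit sum of $\lambda$ at $t=1$. In type $A_n$, Macdonald \cite{M1} expanded it as a sum over semistandard Young tableaux. His formula has exactly $\dim V(\lambda)$ terms, and the coefficient of each term is a product of factors $1-t^j$.

For arbitrary type there are formulas by Schwer \cite{S}, in terms of alcove galleries, and by Gaussent and Littelmann \cite{GL}, in terms of one-skeleton galleries. Lenart \cite{L} compressed the former in types $B_n$ and $C_n$. Klostermann \cite{Kl} turned the latter into a recurrence on pairs of columns in types $A_n$, $B_n$ and $C_n$. Her main theorem solves this recurrence in type $A_n$, where the solution is Macdonald's weight; see also \cite{Bh}. She left open the problem of finding a closed formula in the other two types.

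A second line of work concerns Macdonald's polynomials of type $BC_n$, which have two further parameters $a,b$. Van Diejen and Emsiz \cite{DE1} have a branching rule even for Koornwinder polynomials, whose coefficients are alternating multiple sums of rational functions. Wheeler and Zinn-Justin \cite{WZ} obtained a lattice path formula from $t$-bosons with two extra boundary columns. It gives a simple branching rule when $a=b=0$, and this was extended to $ab=0$ in \cite{DE2}. For partitions $\lambda$ in types $B_n$, $C_n$ and $D_n$, however, one needs $ab\ne0$. Brubaker, Grodzicki and Schultz \cite{BGS} showed that a natural class of solvable models without the extra columns cannot produce the polynomials of type $C_n$ for $n\geq4$.

We first solve Klostermann's recurrence in types $B_n$ and $C_n$ (Proposition \ref{nonspecial} and Theorem \ref{special}). At a special vertex the solution is a sum of explicit products, indexed by the even sets of entries of the left column whose opposites lie in the right column. The empty set gives Macdonald's weight. The other terms cannot be absorbed into a product of the same kind (Corollary \ref{noproduct}).

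A formula with both features of Macdonald's therefore needs another index set, and the second part of the article provides one. In type $C_n$ we prove (Theorem \ref{typeC})
$$
P^{C}_\lambda=\sum_T\psi_T(t)\prod_i\bigl(1-t^{2(i-r_i)}\bigr)\,x^T .
$$
Here $T$ runs over the King tableaux of shape $\lambda$ and $\psi_T$ is Macdonald's type $A$ weight. The product is over those $i$ for which both $\bar i$ and $i$ lie in the first column, and $r_i$ is the row of this $\bar i$. The formula is a special case of one for all $a,b$ (Theorem \ref{typeBC}). For types $D_n$ and $B_n$ we obtain sums of $\dim V(\lambda)$ explicit products, indexed by orthogonal Gelfand-Tsetlin patterns (Theorems \ref{typeD} and \ref{typeB}). For spin weights all factors are again of the form $1-t^j$. For the other weights, factors $1+t^j$ and one kind of four-term factor also occur. The exceptional types are not treated.

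Section 2 fixes notation and Section 3 recalls Klostermann's recurrence, which we solve in Section 4. Section 5 contains the Macdonald formulas and is independent of Sections 3 and 4. We compare the formulas in Section 6 and give examples in Section 7.

\section{Basics}
\subsection{Hall-Littlewood polynomials}
Throughout, $t=q^{-1}$, $\bar z=z^{-1}$ for a variable $z$, and
$$
f(z)=\frac{z-t}{z-1},\qquad h(z)=f(z)-1=\frac{1-t}{z-1},\qquad g(z)=\frac{(z-a)(z-b)}{z^2-1}.
$$
Let $\Phi$ be a root system with Weyl group $W$; it is the system of coroots in \cite{GL,Kl}. The Hall-Littlewood polynomial of a dominant weight $\lambda$ is
\begin{equation}\label{def}
P^\Phi_\lambda=\sum_{w\in W/W_\lambda}w\Bigl(x^\lambda\prod_{\alpha\in\Phi,\ \langle\lambda,\alpha\rangle>0}f(x^\alpha)\Bigr).
\end{equation}
We use the standard coordinates and write $P^B_\lambda$, $P^C_\lambda$, $P^D_\lambda$. The polynomial of the general linear group in a set $Y$ of variables is $P_\lambda(Y)$.

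Replacing each factor $f(x_i^2)$ by $g(x_i)$ in the formula for $P^C_\lambda$ gives Macdonald's Laurent polynomial $K_\lambda=K_\lambda(x_1,\dots,x_n)$ of type $BC_n$ \cite[\S10]{M2}. Let $\lambda^*$ be $\lambda$ with the sign of $\lambda_n$ changed. For a partition $\lambda$ we read off from \eqref{def} that
\begin{equation}\label{spec}
K_\lambda=\begin{cases}
P^C_\lambda&\text{if }a+b=0,\ ab=-t,\\
P^B_\lambda&\text{if }(a,b)=(t,-1),\\
P^D_\lambda&\text{if }(a,b)=(1,-1),\ \lambda_n=0,\\
P^D_\lambda+P^D_{\lambda^*}&\text{if }(a,b)=(1,-1),\ \lambda_n>0.
\end{cases}
\end{equation}

\subsection{Macdonald's weights}
For a finite sequence $\lambda$, let $|\lambda|$ be its sum, $\ell(\lambda)$ the number of its nonzero entries and $m_j(\lambda)$ the number of entries equal to $j$. For weakly decreasing sequences of nonnegative numbers, padded with zeros, write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. In this case put
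$$
\psi_{\lambda/\mu}=\prod_{j>0,\ m_j(\mu)=m_j(\lambda)+1}\bigl(1-t^{m_j(\mu)}\bigr).
$$
For partitions, Macdonald's formula \cite[III.5]{M1} is the iteration of
\begin{equation}\label{mac}
P_\lambda(Y\cup\{z\})=\sum_{\mu\prec\lambda}\psi_{\lambda/\mu}\,z^{|\lambda|-|\mu|}P_\mu(Y).
\end{equation}
A semistandard tableau $T$ is a chain of partitions for $\prec$, and $\psi_T$ is the product of the $\psi_{\lambda/\mu}$ along the chain.

\subsection{Columns}
A \textbf{column} is a subset of the alphabet $1<\dots<n<\bar n<\dots<\bar1$ which contains no pair $i,\bar i$. The bar is an order reversing involution of the alphabet. For columns $C,D$ with $|C|\ge|D|$ and a letter $j$ put
$$
H_{C,D}(j)=\#\{c\in C: c<j\}-\#\{d\in D:d<j\},
$$
$$
\psi(C,D)=\prod_{j\in D\setminus C}\bigl(1-t^{H_{C,D}(j)}\bigr).
$$
The pair $(C,D)$ is \textbf{semistandard} if $c_r\le d_r$ for all $r\le|D|$, where the entries are listed in increasing order. Equivalently, $H_{C,D}\ge0$. In this case $\psi(C,D)$ is Macdonald's weight of the two-column tableau. Otherwise $\psi(C,D)=0$, because the first $r$ with $d_r<c_r$ gives a zero factor.

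The \textbf{path} of a column $S$ starts at height $\eta_0=0$. Its $i$th step goes up if $i\in S$, goes down if $\bar i\in S$, and is flat otherwise. Let $\eta_i=\eta_i(S)$ be the height after $i$ steps, and define
$$
\varphi(S)=\theta(\eta_n)\prod_{1\le i\le n,\ \bar i\in S}(1-t^{\eta_{i-1}}),\qquad
\theta(m)=\prod_{1\le j\le m,\ j\text{ odd}}(1-t^j).
$$
Note that $\varphi(S)=0$ if the path goes below zero.

\section{Gaussent-Littelmann formula}
We recall what we need from \cite[Section 4]{Kl}. A semistandard tableau of type $B_n$ or $C_n$ is a sequence $T=(C_0,\dots,C_r)$ of columns whose adjacent pairs are semistandard. It has shape $\lambda$ if its columns arise as follows from writing $\lambda$ as a sum of fundamental weights. A minuscule summand ($\omega_n$ in type $B_n$, $\omega_1$ in type $C_n$) gives one column, of length $n$ or $1$ respectively. Any other summand $\omega_j$ gives two adjacent columns of length $j$ which differ only in their bars, and in type $C_n$ in an even number of them. Such a pair is at a \textbf{non-special vertex}. All other adjacent pairs are at a \textbf{special vertex}. An entry $i$ or $\bar i$ adds $\frac12\epsilon_i$ or $-\frac12\epsilon_i$ to the content, and twice this in a one-box column of type $C_n$.

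At a special vertex we use the simple reflections $s_1,\dots,s_n$. Here $s_i$ exchanges $i$ with $i+1$ for $i<n$, and $s_n$ exchanges $n$ with $\bar n$; all reflections commute with the bar. At a non-special vertex we renumber the indices occurring in the two columns as $1,\dots,j$, keeping their order. We then use $s_1,\dots,s_{j-1}$ and a reflection $s_0$, which exchanges $j$ with $\bar j$ in type $B_n$ and $j$ with $\overline{j-1}$ in type $C_n$.

Each of these reflections fixes, increases or decreases a column entrywise. Let $l(C)$ be the number of increasing steps from $C$ to the column that cannot be increased.

\begin{theorem}[\cite{GL}, \cite{Kl}]\label{GLK}
Let $\lambda,\mu$ be dominant, and let $\rho$ be half the sum of the positive roots of the dual of $\Phi$. The coefficient of $x^\mu$ in $P^\Phi_\lambda$ is
$$
q^{-\langle\lambda+\mu,\rho\rangle}\sum_T q^{l(C_r)}\prod_{i=0}^{r-1}c(C_i,C_{i+1}).
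$$
The sum is over the semistandard tableaux of shape $\lambda$ and content $\mu$, and $l(C_r)$ is taken at a special vertex. The polynomials $c(C,D)$ are determined as follows. They vanish unless $(C,D)$ is semistandard. For a semistandard pair, $c(C,D)=1$ if $l(C)=0$, and if $s$ increases $C$ then
\begin{equation}\label{rec}
c(C,D)=\begin{cases}
c(sC,sD)+(q-1)\,c(sC,D)&\text{if $s$ decreases $D$,}\\
q\,c(sC,sD)&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

Put $\tilde c(C,D)=q^{-l(C)}c(C,D)$. For $\tilde c$ the right-hand side of \eqref{rec} becomes $t\,\tilde c(sC,sD)+(1-t)\,\tilde c(sC,D)$ in the first case and $\tilde c(sC,sD)$ in the second.

\section{Closed Gaussent-Littelmann formula}
\subsection{Non-special vertices}
Here the answer is a product. It is a form of Brenti's product formula for the parabolic $R$-polynomials of Hermitian symmetric pairs \cite{Br}, and we include a short direct proof.

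\begin{proposition}\label{nonspecial}
At a non-special vertex of type $B_n$ or $C_n$ we have $c(C,D)=q^{l(C)}\varphi(C\setminus D)$.
\end{proposition}
\begin{proof}
Write $C$ and $D$ as sign vectors of length $j$, with $-$ for a bar. The steps of the path of $C\setminus D$ are half their differences. This path is nonnegative exactly when $(C,D)$ is semistandard. If moreover $l(C)=0$, then $C=D$. So it remains to check the recurrence for $\tilde c$. Let $m\ge0$ be the height before the steps affected by $s$.

If $s=s_i$, then $C$ has signs $(+,-)$ in positions $i,i+1$. Unless $D$ has signs $(-,+)$ there, applying $s$ to both columns only moves a flat step, which does not change $\varphi$. In the remaining case the recurrence reads
$$1-t^{m+1}=t(1-t^m)+(1-t).$$

If $s=s_0$ in type $B_n$, then $C$ ends with $+$. If $D$ does too, nothing changes. Otherwise we need
$$\theta(m+1)=t(1-t^m)\theta(m-1)+(1-t)\theta(m),$$
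which holds for both parities of $m$.

If $s=s_0$ in type $C_n$, then $C$ ends with $(+,+)$ and the final height is even. If $D$ ends with $(+,+)$, nothing changes. If $D$ ends with two different signs, then $sD=D$, $m$ is odd, and $\theta(m+1)=(1-t^m)\theta(m-1)$ as required. If $D$ ends with $(-,-)$, then $m$ is even and
$$\theta(m+2)=t(1-t^m)(1-t^{m-1})\theta(m-2)+(1-t)\theta(m),$$
which is again the required identity.
\end{proof}

\subsection{Special vertices}
\begin{theorem}\label{special}
At a special vertex of type $B_n$ or $C_n$ we have
$$
c(C,D)=q^{l(C)}\sum_{S\subset C\cap\bar D,\ |S|\ \mathrm{even}}t^{e(S)}\,\varphi(S)\,\psi(C\setminus S,D\setminus\bar S),
$$
where, with $I=\{1\le i\le n: i,\bar i\notin C\}$,
$$
e(S)=\#\{s\in S: s\le n\}+\sum_{s\in S}H_{C\setminus S,D\setminus\bar S}(\bar s)+\sum_{i\in I}\eta_i(S).
$$
\end{theorem}
Every nonzero summand is a nonnegative power of $t$ times a product of factors $1-t^j$ with $j\geq1$.

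It suffices to prove the theorem when $q$ is a prime power. Let $V$ be the $\mathbb F_q$-vector space with a basis $(e_j)$ indexed by the alphabet, and with the form $\langle u,v\rangle=\sum_{i=1}^n(u_iv_{\bar i}-u_{\bar i}v_i)$. Let $\mathcal B\subset Sp(V)$ be the Borel subgroup which stabilizes the subspaces $\operatorname{span}(e_k:k\ge j)$. Put $E_C=\operatorname{span}(e_c:c\in C)$. The Schubert cell $O_C=\mathcal BE_C$ has $q^{l(C)}$ points. It consists of the isotropic subspaces with a basis
\begin{equation}\label{echelon}
v_c=e_c+\sum_{j>c,\ j\notin C}\xi_{c,j}\,e_j\qquad(c\in C).
\end{equation}
The next lemma is an explicit form of the point count behind \cite{GL}.

\begin{lemma}\label{count}
$c(C,D)$ is the number of $F\in O_C$ with $E_{\bar D}\cap F^\perp=0$.
\end{lemma}
\begin{proof}
For a subspace $E$ let $N(C,E)=\#\{F\in O_C:E\cap F^\perp=0\}$. This depends only on the $\mathcal B$-orbit of $E$. For $E=E_{\bar D}$ the condition says that the coordinates indexed by $D$ are linearly independent on $F$. If $d_r<c_r$, the coordinates $d_1,\dots,d_r$ vanish on all but $r-1$ of the $v_c$, so $N=0$. If $(C,D)$ is semistandard and $l(C)=0$, then $D\subset C$ and $N=1$.

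Suppose that $s$ increases $C$. Let $\dot s\in Sp(V)$ represent $s$, and let $\mathcal U\subset\mathcal B$ be the root subgroup of $s$. Then $O_C$ is the disjoint union of the sets $u\dot sO_{sC}$ for $u\in\mathcal U$. Hence
$$N(C,E_{\bar D})=\sum_{u\in\mathcal U}N(sC,\dot s^{-1}u^{-1}E_{\bar D}).$$
If $s$ does not decrease $D$, then $\mathcal U$ fixes $E_{\bar D}$, and we get the second case of \eqref{rec}. Otherwise the opposite root subgroup $\mathcal U^-$ fixes $E_{\bar D}$. Since $\dot s^{-1}u^{-1}\in\mathcal B\,\mathcal U^-$ for $u\ne1$, we get the first case.
\end{proof}

We shall count alternating matrices by rook placements, in the manner of \cite{H,HR}.

\begin{definition}
A pair $\{c,c'\}$ of distinct entries of a column $S$ is \textbf{active} if $c<\overline{c'}$. Let $\act(S)$ and $\inact(S)$ be the numbers of active and inactive pairs. A \textbf{matching} $M$ in $S$ is a set of disjoint active pairs, and $M(c)$ denotes the partner of $c$. It \textbf{attacks} a pair $\{c,c'\}$ if $M(c)<c'$ or $M(c')<c$, where an inequality with an undefined term is false. Let $a_S(M)$ be the number of active pairs in $S$ attacked by $M$.
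\end{definition}

Let $\mathcal A(S)$ be the set of alternating matrices over $\mathbb F_q$, indexed by $S$, which vanish outside the active pairs. We recall some facts from Gaussian elimination. A matrix has a unique set of \textbf{pivots} such that the rank of each upper left submatrix is the number of pivots in it. There is at most one pivot in each row and in each column. Now fix all entries of an upper left submatrix except its lower right corner. If there is a pivot to the left of the corner in its row, or above it in its column, then no value makes the corner a pivot. Otherwise exactly $q-1$ values do.

For an alternating matrix the pivots are symmetric. None is diagonal, since principal submatrices have even rank. So the pivots of $A\in\mathcal A(S)$ at active pairs form a matching $M(A)$.

\begin{lemma}\label{rook}
\begin{itemize}
\item[(i)] For a matching $M$ in $S$ there are $(q-1)^{|M|}q^{a_S(M)}$ matrices $A\in\mathcal A(S)$ with $M(A)=M$.
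\item[(ii)] If $|S|$ is even, the sum of these numbers over the matchings which cover $S$ is $q^{\act(S)-\inact(S)}\varphi(S)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Choose the entries at the active pairs $c<c'$, in increasing order of $c'$ and then of $c$. All other entries of the submatrix with corner $(c,c')$ are then already known. An attacked pair allows $q$ values, a pair of $M$ allows $q-1$, and any other pair allows one.

(ii) If $M$ covers $S$, it attacks every inactive pair $\{c,c'\}$, because $M(c)<\bar c<c'$. Let $G(S)$ be the sum in question with all attacked pairs counted in the exponent. We must show that $G(S)=q^{\act(S)}\varphi(S)$, and we use induction on $|S|$.

Write $S=\{c_1<\dots<c_{2k}\}$ and $S'=\{c_2,\dots,c_{2k-1}\}$. The entries forming an active pair with $c_{2k}$ are $c_1,\dots,c_r$ for some $r$. If $c_{2k}$ is barred, it gives the first down step of the path, and $r$ is the height before this step. Otherwise there are no down steps and $r=2k-1$. So both sides vanish if $r=0$, and $\varphi(S)=(1-t^r)\varphi(S')$ if $r>0$.

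Let $r>0$. Each of $c_1,\dots,c_r$ forms an active pair with every other entry. Thus $\act(S)=r+2k-2+\act(S')$, and for $u\le r$ the increasing bijection $S\setminus\{c_u,c_{2k}\}\to S'$ preserves active and inactive pairs. If $M(c_{2k})=c_u$, then $M$ attacks $2k-2$ pairs containing $c_{2k}$ and $u-1$ pairs containing $c_u$. Summing over $u$ gives $G(S)=(q^r-1)q^{2k-2}G(S')$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
By Lemma \ref{count}, $\tilde c(C,D)$ is the probability that a uniformly chosen $F\in O_C$ satisfies $E_{\bar D}\cap F^\perp=0$.

\textbf{Step 1: M\"obius inversion.} The indicator of this event is the sum of $(-1)^{\dim L}q^{\binom{\dim L}2}$ over the subspaces $L\subset E_{\bar D}\cap F^\perp$. Every $L\subset E_{\bar D}$ lies in $O_{\bar J}$ for a unique $J\subset D$. By \eqref{echelon}, the number of such $L$ for given $J$ is $q^{\#\{(d,j)\in(D\setminus J)\times J\,:\,d<j\}}$. By $\mathcal B$-invariance, the probability of $L\perp F$ is the probability $\pi(J)$ that all coordinates in $J$ vanish on $F$. This is zero if $J$ meets $C$. Hence
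\begin{equation}\label{mob}
\tilde c(C,D)=\sum_{J\subset D\setminus C}\pi(J)\prod_{j\in J}\bigl(-q^{\#\{d\in D\,:\,d<j\}}\bigr).
\end{equation}

\textbf{Step 2: computing $\pi(J)$.} In \eqref{echelon}, the product $\langle v_c,v_{c'}\rangle$ vanishes identically for an inactive pair. For an active pair the isotropy condition is
$$
\pm\,\xi_{c,\overline{c'}}\pm\xi_{c',\bar c}+\sum_{i\in I}(\xi_{c,i}\,\xi_{c',\bar i}-\xi_{c,\bar i}\,\xi_{c',i})=0,
$$
where $\xi_{c,j}=0$ for $j<c$. The two linear variables occur in no other equation. Now set $\xi_{c,j}=0$ for all $j\in J$, and put $C_J=C\cap\bar J$. The equation of a pair not contained in $C_J$ keeps a linear variable. So it holds with probability $t$, independently of all the others.

For the pairs in $C_J$, choose a nontrivial additive character $\zeta$ of $\mathbb F_q$. The probability that their equations hold is $t^{\act(C_J)}$ times the sum, over $A\in\mathcal A(C_J)$, of the mean value of
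$$
\prod_{i\in I,\ i,\bar i\notin J}\zeta\Bigl(\sum_{c,c'}A_{cc'}\,\xi_{c,i}\,\xi_{c',\bar i}\Bigr).
$$
The factors are independent. The $i$th has mean $t^{\rk_iA}$, where $\rk_iA$ is the rank of the submatrix with rows $c<i$ and columns $c'<\bar i$. Dividing by the count for $J=\emptyset$, we obtain
$$
\pi(J)=\prod_{j\in J}t^{\#\{c\in C\,:\,c<j\}}\sum_{A\in\mathcal A(C_J)}\ \prod_{i\in I,\ i,\bar i\notin J}t^{\rk_iA}.
$$
Thus \eqref{mob} becomes
\begin{equation}\label{four}
\tilde c(C,D)=\sum_{J\subset D\setminus C}\ \prod_{j\in J}\bigl(-t^{H_{C,D}(j)}\bigr)\sum_{A\in\mathcal A(C_J)}\ \prod_{i\in I,\ i,\bar i\notin J}t^{\rk_iA}.
\end{equation}

\textbf{Step 3: summing over $J$.} Fix a matching $M$ which covers exactly $S\subset C\cap\bar D$, and collect the terms of \eqref{four} with $M(A)=M$. They have $J\supset\bar S$. Since $s<\overline{M(s)}$ for $s\in S$, every letter $j\notin\bar S$ satisfies
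\begin{equation}\label{height}
\#\{s\in S:s<j,\ M(s)<\bar j\}=\#\{s\in S:s<j<\overline{M(s)}\}=H_{S,\bar S}(j).
\end{equation}
All off-diagonal positions of the submatrix defining $\rk_iA$ are active. Hence $\rk_iA=H_{S,\bar S}(i)=H_{S,\bar S}(\bar i)=\eta_i(S)$ for $i\in I$.

Count the matrices by Lemma \ref{rook}(i), and consider the effect of adding a letter $j\in D\setminus(C\cup\bar S)$ to $J$. If $\bar j\notin C$, a factor $t^{H_{S,\bar S}(j)}$ disappears from the last product in \eqref{four}. If $\bar j\in C$, then $C_J$ gains the unmatched entry $\bar j$. By \eqref{height} this creates $H_{S,\bar S}(j)$ attacked active pairs. In both cases the term is multiplied by
$$-t^{H_{C,D}(j)-H_{S,\bar S}(j)}=-t^{H_{C\setminus S,D\setminus\bar S}(j)}.$$
As $S\cap D=\emptyset$, the sum over $J$ is therefore $\psi(C\setminus S,D\setminus\bar S)$ times the term for $J=\bar S$.

\textbf{Step 4: summing over $M$.} By Lemma \ref{rook}(ii), the total contribution of $S$ is $t^{e}\varphi(S)\psi(C\setminus S,D\setminus\bar S)$, where
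$$e=\inact(S)-\act(S)+\sum_{s\in S}H_{C,D}(\bar s)+\sum_{i\in I}\eta_i(S).$$
Finally, $H_{C,D}=H_{C\setminus S,D\setminus\bar S}+H_{S,\bar S}$, and
$$\sum_{s\in S}H_{S,\bar S}(\bar s)=2\act(S)+\#\{s\in S:s\le n\}-\binom{|S|}2 .$$
Since $\binom{|S|}2=\act(S)+\inact(S)$, this gives $e=e(S)$.
\end{proof}

\begin{remark}
The resemblance of \eqref{rec} to the recurrence for $R$-polynomials was noted in \cite{Bh}. For $|C|=|D|$ the count in Lemma \ref{count} is, up to a power of $q$, a parabolic $R$-polynomial of an isotropic Grassmannian. These were computed for the Hermitian symmetric and the quasi-minuscule quotients, that is for $|C|\in\{1,2,n\}$, in \cite{Br,BMS}.
\end{remark}

\section{Macdonald formula}
\subsection{Recurrence}
We express $K_\lambda$ through the polynomials in $n-1$ variables. The method is modelled on the algebraic Bethe ansatz for $t$-bosons \cite{T,WZ}, but the relations we need follow directly from \eqref{mac}.

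For partitions $\lambda,\mu$ put
$$
Z_{\lambda/\mu}(x)=\sum_{\mu\prec\nu\prec\lambda}\psi_{\lambda/\nu}\psi_{\nu/\mu}\,x^{|\lambda|+|\mu|-2|\nu|}.
$$
This is the skew polynomial $P_{\lambda/\mu}(x,\bar x)$ of \cite[III.5]{M1}, so it is invariant under $x\mapsto\bar x$. If $\ell(\lambda)=\ell(\mu)+1$, let $U_{\lambda/\mu}(x)$ be the part of the sum with $\ell(\nu)=\ell(\mu)$. Define
$$g_m(x)=t^mg(x)+(1-t^m)f(x^2),\qquad \beta_m=(1-t^m)(1-ab\,t^{m-1}).$$

\begin{theorem}\label{branch}
We have
$$K_\lambda(x_1,\dots,x_n)=\sum_{\ell(\mu)\le n-1}K_{\lambda/\mu}(x_n)\,K_\mu(x_1,\dots,x_{n-1}),$$
where, with $m=n-1-\ell(\mu)$,
$$
K_{\lambda/\mu}(x)=\begin{cases}
Z_{\lambda/\mu}(x)&\text{if }\ell(\lambda)=\ell(\mu),\\
g_m(x)U_{\lambda/\mu}(x)+g_m(\bar x)U_{\lambda/\mu}(\bar x)&\text{if }\ell(\lambda)=\ell(\mu)+1,\\
\beta_mZ_{\lambda/\mu}(x)&\text{if }\ell(\lambda)=\ell(\mu)+2,
\end{cases}
$$
and $K_{\lambda/\mu}=0$ otherwise.
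\end{theorem}

For the proof we work with formal sums of symbols $[\lambda]$. For a finite set $Y$ of variables, we write $Y+z$ and $Y-y$ for adding and removing an element, and $f(Yz)=\prod_{y\in Y}f(yz)$. For $\varepsilon\in\{0,1\}$ put
$$
\Gamma_\varepsilon(z)[\mu]=\sum_{\lambda\succ\mu,\ \ell(\lambda)=\ell(\mu)+\varepsilon}\psi_{\lambda/\mu}\,z^{|\lambda|-|\mu|}[\lambda],\qquad
v(Y)=\sum_{\ell(\lambda)=|Y|}P_\lambda(Y)[\lambda].
$$

\begin{lemma}\label{gamma}
We have $\Gamma_1(z)v(Y)=v(Y+z)$ and
$$\Gamma_0(z)v(Y)=f(Y\bar z)\,v(Y)+\sum_{y\in Y}h(z\bar y)\,f\bigl((Y-y)\bar y\bigr)\,v(Y-y+z).$$
\end{lemma}
\begin{proof}
Let $\Omega(Y)=\sum_\lambda P_\lambda(Y)[\lambda]$. Its part of length $|Y|$ is $v(Y)$. By \eqref{def}, its part of length $|Y|-1$ is $\sum_yf((Y-y)\bar y)\,v(Y-y)$. Equation \eqref{mac} says that $\Omega(Y+z)=(\Gamma_0(z)+\Gamma_1(z))\Omega(Y)$. Compare the parts of length $|Y|+1$ and of length $|Y|$.
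\end{proof}

Let $X$ be a finite set of independent variables and $X^\pm=X\cup\bar X$. From now on $Y$ runs over subsets of $X^\pm$ containing no pair $y,\bar y$. Let $X_Y$ be the set of $z\in X$ with $z,\bar z\notin Y$, and put
$$
w_X(Y)=\prod_{y\in Y}g(y)f(X_Y^\pm\,y)\prod_{\{y,y'\}\subset Y}f(yy').
$$
For one-element sets we write $X_y$ and $w_X(y)$. Grouping the terms of $K_\lambda$ by the image $Y$ of $\{x_1,\dots,x_{\ell(\lambda)}\}$ gives
$$
\Psi_k(X):=\sum_{\ell(\lambda)=k}K_\lambda(X)[\lambda]=\sum_{|Y|=k}w_X(Y)\,v(Y).
$$
We set $\Psi_k(X)=0$ unless $0\le k\le|X|$. For $y\in X_Y^\pm$ the definition of $w_X$ gives
\begin{equation}\label{w}
w_X(Y+y)\,f(Y\bar y)=w_X(Y)\,w_{X_Y}(y).
\end{equation}
Put $S_X(z)=\sum_{y\in X^\pm}w_X(y)h(z\bar y)$. Then Lemma \ref{gamma} and \eqref{w} yield
\begin{equation}\label{act}
\begin{split}
\Gamma_0(z)\Psi_k(X)={}&\sum_{|Y|=k}w_X(Y)f(Y\bar z)\,v(Y)\\
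&+\sum_{|Y|=k-1}w_X(Y)S_{X_Y}(z)\,v(Y+z).
\end{split}
\end{equation}

\begin{lemma}\label{residue}
If $|X|=m$, then
$$S_X(z)=\frac{(z-a)(z-b)}{z^2-t}\bigl(f(X^\pm z)-t^m\bigr)+t^m-1 .$$
In particular $S_X(0)=-\beta_m$ and $f(z^2)S_X(z)+g_m(z)=g(z)f(X^\pm z)$.
\end{lemma}
\begin{proof}
Since $f(u)f(t/u)=t$, we have $f(X^\pm z)=t^m$ when $z^2=t$. So the only poles of either side are simple poles at $z=y\in X^\pm$, with residue $(1-t)y\,w_X(y)$. Both sides vanish at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branch}]
Let $X=\{x_1,\dots,x_{n-1}\}$, $x=x_n$ and $\Psi_j=\Psi_j(X)$. Fix $k=\ell(\lambda)$ and put $m=n-k$. We have to show that $\Psi_k(X+x)$ equals
\begin{equation}\label{goal}
\begin{split}
\Gamma_0(\bar x)\Gamma_0(x)\Psi_k&+\sum_{u\in\{x,\bar x\}}g_m(u)\Gamma_1(u)\Gamma_0(\bar u)\Psi_{k-1}\\
&+\beta_{m+1}\Gamma_1(x)\Gamma_1(\bar x)\Psi_{k-2}.
\end{split}
\end{equation}
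Expand \eqref{goal} using \eqref{act}, Lemma \ref{gamma} and \eqref{w}. There are four kinds of terms, with $Y\subset X^\pm$ in each.

\textbf{1. The terms $v(Y)$.} The coefficient is $w_X(Y)f(Y\bar x)f(Yx)=w_{X+x}(Y)$.

\textbf{2. The terms $v(Y+x)$.} Here $|X_Y|=m$, and the coefficient is
$$w_X(Y)f(Yx)\bigl(f(x^2)S_{X_Y}(x)+g_m(x)\bigr).$$
By Lemma \ref{residue} this is $w_{X+x}(Y+x)$.

\textbf{3. The terms $v(Y+\bar x)$.} The coefficient is $w_X(Y)f(Y\bar x)$ times
$$\sum_{y\in X_Y^\pm}w_{X_Y}(y)\bigl(f(y\bar x)h(\bar x\bar y)+h(x\bar y)h(\bar x^2)\bigr)+g_m(\bar x).$$
The identity $f(u)h(u')+h(\bar u)h(uu')=f(uu')h(u')$ turns the sum into $f(\bar x^2)S_{X_Y}(\bar x)$. As before we obtain $w_{X+x}(Y+\bar x)$.

\textbf{4. The terms $v(Y+x+\bar x)$.} The coefficient is $w_X(Y)E_{X_Y}(x)$, where for a set $X'$ of $m+1$ variables
\begin{align*}
E_{X'}(x)={}&\sum_{y\in X'^\pm}w_{X'}(y)\,S_{X'_y}(x)\,f(x\bar y)\,h(\bar x\bar y)\\
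&+g_m(x)S_{X'}(\bar x)+g_m(\bar x)S_{X'}(x)+\beta_{m+1}.
\end{align*}

The first three kinds add up to $\Psi_k(X+x)$, so it remains to prove $E_{X'}=0$. Apply the computation above with $X=X'$ and $k=2$. It shows that $E_{X'}(x)$ is the coefficient of $[(1,1)]$ in the difference of \eqref{goal} and $\Psi_2(X'+x)$. This coefficient is a Laurent polynomial in $x$. Indeed, $K_{(1,1)}$ is one. So is $g_m(x)U(x)+g_m(\bar x)U(\bar x)$ for every Laurent polynomial $U$, because $(x-\bar x)g_m(x)$ is a Laurent polynomial.

All the functions $f,h,g_m,S$ in the formula for $E_{X'}$ are finite at $0$ and at $\infty$. Moreover $h(\infty)=S(\infty)=0$, $g_m(\infty)=1$ and $S_{X'}(0)=-\beta_{m+1}$. Hence $E_{X'}(x)$ vanishes at $x=0$ and at $x=\infty$. A Laurent polynomial with this property is zero.
\end{proof}

We now expand the middle case of Theorem \ref{branch} into monomials.

\begin{definition}
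Let $\mu\prec\nu\prec\lambda$ with $\ell(\lambda)=\ell(\mu)+1$. Let $R\ge1$ be maximal such that each of the first $R$ columns of the skew diagram $\lambda/\mu$ has exactly one box. Let $p\le R$ be maximal such that the first $p$ of these boxes lie in $\nu$. Put
$$\kappa(\lambda,\nu,\mu)=\frac{t^{m_1(\mu)+\dots+m_p(\mu)}}{1-t^{m_p(\mu)+1}}\quad\text{if }0<p<R,$$
and $\kappa(\lambda,\nu,\mu)=0$ otherwise.
\end{definition}
The denominator is one of the factors of $\psi_{\lambda/\nu}$, since $m_p(\nu)=m_p(\mu)+1=m_p(\lambda)+1$. Let $\Delta_{\lambda/\mu}(x)$ be the sum defining $Z_{\lambda/\mu}(x)$ with each term multiplied by $\kappa(\lambda,\nu,\mu)$. We drop the subscript $\lambda/\mu$, and a bar over a function denotes the substitution $x\mapsto\bar x$.

\begin{lemma}\label{chain}
If $\ell(\lambda)=\ell(\mu)+1$, then
$$K_{\lambda/\mu}=Z+t^m\bigl(t+ab-(a+b)\bar x\bigr)\Delta-t^m(a+b)\bar x\,U .$$
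\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{ZU}
Z=f(x^2)U+f(\bar x^2)\bar U=U+\bar U+(1-t)\Delta .
\end{equation}
We may assume that some $\nu$ exists. Choosing $\nu$ means deciding, for each one-box column of $\lambda/\mu$, whether its box is inner (in $\nu$, weight $\bar x$) or outer (weight $x$). The factors of $\psi_{\lambda/\nu}\psi_{\nu/\mu}$ with index $j$ depend only on the columns $j$ and $j+1$.

For $j<R$ put $\tau_j=t^{m_j(\mu)}$. The factor with index $j$ is $1-t\tau_j$ for the choice (inner, outer), $1-\tau_j$ for (outer, inner), and $1$ otherwise. The only choice forbidden by $m_j(\nu)\ge0$ is (outer, inner) with $m_j(\mu)=0$, and it has weight zero anyway. For $j=R$, the factor is $1$ if column $R+1$ of $\lambda/\mu$ is empty, and $1-t^{m_R(\mu)}$ if that column has two boxes. In both cases the choice in column $R$ is free and does not affect this factor.

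Let $z_j$ be the generating function of the choices in columns $j,\dots,R$, with the factors of index $j,\dots,R-1$. Let $u_j$ be its part in which column $j$ is outer. Then $Z=z_1Q$ and $U=u_1Q$, where $Q$ accounts for the remaining columns and factors. We have $u_R=x$, $z_R=x+\bar x$ and
$$
u_j=x\bigl((1-\tau_j)z_{j+1}+\tau_ju_{j+1}\bigr),\qquad z_j-u_j=\bar x\bigl(z_{j+1}-t\tau_ju_{j+1}\bigr).
$$
We claim that $z_j=f(x^2)u_j+f(\bar x^2)\bar u_j$. For $j=R$ this is the identity $xf(x^2)+\bar xf(\bar x^2)=x+\bar x$. If the claim holds for $j+1$, then
\begin{align*}
z_j&=(1-\tau_j)(x+\bar x)z_{j+1}+\tau_j\bigl(\bar xz_{j+1}+(x-t\bar x)u_{j+1}\bigr)\\
&=(1-\tau_j)(x+\bar x)z_{j+1}+\tau_j\bigl(xf(x^2)u_{j+1}+\bar xf(\bar x^2)\bar u_{j+1}\bigr).
\end{align*}
Since $\bar z_{j+1}=z_{j+1}$, this is the claim for $j$. From $\bar Z=Z$ and $\bar z_1=z_1$ we get $\bar Q=Q$. The first equality in \eqref{ZU} follows.

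Next, $d_j=z_j-u_j-\bar u_j$ satisfies $d_R=0$ and $d_j=\tau_j\bar x\,(d_{j+1}+(1-t)u_{j+1})$. Hence
$$d_1=(1-t)\sum_{p=1}^{R-1}\tau_1\cdots\tau_p\,\bar x^pu_{p+1}.$$
The choices with a given $p$, $0<p<R$, contribute $(1-t\tau_p)\bar x^pu_{p+1}$ to $z_1$. So $d_1Q=(1-t)\Delta$, and \eqref{ZU} is proved.

By \eqref{ZU} we have $\Delta=(\bar xU-x\bar U)/(x-\bar x)$, and therefore $(U-\bar U)/(x-\bar x)=\bar x(U+\Delta)$. The lemma now follows from
$$g_m(x)=f(x^2)+t^m\,\frac{(t+ab)\bar x-(a+b)}{x-\bar x}$$
and Theorem \ref{branch}.
\end{proof}

\subsection{Type $C_n$ and $BC_n$}
A \textbf{King tableau} \cite{Ki} is a semistandard tableau in the alphabet $\bar1<1<\bar2<2<\dots<\bar n<n$ whose entries in row $r$ are at least $\bar r$. Equivalently, it is a chain of partitions
$$\emptyset=\lambda^0\prec\nu^1\prec\lambda^1\prec\dots\prec\nu^n\prec\lambda^n=\lambda,\qquad\ell(\lambda^i)\le i,$$
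where $\bar i$ fills $\nu^i/\lambda^{i-1}$ and $i$ fills $\lambda^i/\nu^i$. The exponent of $x_i$ in $x^T$ is the number of entries $i$ minus the number of entries $\bar i$.

\begin{theorem}\label{typeBC}
For every partition $\lambda$ with at most $n$ parts,
$$K_\lambda=\sum_T\psi_T\,\gamma_1\cdots\gamma_n\,x^T,$$
where $T$ runs over the King tableaux of shape $\lambda$. With $m=i-1-\ell(\lambda^{i-1})$, the factor $\gamma_i$ depends as follows on which of $\bar i,i$ occur in the first column:
$$
\gamma_i=\begin{cases}
1&\text{neither,}\\
1-t^m(a+b)\bar x_i&\text{only }i,\\
1+t^m\bigl(t+ab-(a+b)\bar x_i\bigr)\kappa(\lambda^i,\nu^i,\lambda^{i-1})&\text{only }\bar i,\\
(1-t^m)(1-ab\,t^{m-1})&\text{both.}
\end{cases}
$$
\end{theorem}
\begin{proof}
Iterate Theorem \ref{branch} and use Lemma \ref{chain}. The terms of $U$ are those where only $i$ occurs in the first column, and $\kappa=0$ for them.
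\end{proof}

\begin{theorem}[Macdonald formula for type $C_n$]\label{typeC}
For every dominant weight $\lambda$,
$$P^C_\lambda=\sum_T\psi_T\prod_i\bigl(1-t^{2(i-r_i)}\bigr)\,x^T .$$
The sum is over the King tableaux of shape $\lambda$. The product is over those $i$ for which the first column contains both $\bar i$ and $i$, in rows $r_i$ and $r_i+1$.
\end{theorem}
\begin{proof}
Put $a+b=0$ and $ab=-t$ in Theorem \ref{typeBC}. Then $\gamma_i=1$ in the first three cases. In the last case $\gamma_i=1-t^{2m}$, and $m=i-r_i$ because $\ell(\lambda^{i-1})=r_i-1$.
\end{proof}

\subsection{Type $D_n$}
A dominant weight $\lambda$ lies in $\mathbb Z^n$ or in $(\mathbb Z+\frac12)^n$ and satisfies $\lambda_1\ge\dots\ge\lambda_{n-1}\ge|\lambda_n|$. In the second case it is a \textbf{spin weight}. Let $\lambda_+$ be $\lambda$ with its last entry replaced by its absolute value. For $n=1$ we have $P^D_\lambda=x_1^{\lambda_1}$.

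A \textbf{pattern} of shape $\lambda$ is a sequence $\lambda^1,\nu^2,\lambda^2,\dots,\nu^n,\lambda^n=\lambda$ with all entries in $\lambda_1+\mathbb Z$. Here $\lambda^i$ is dominant for $D_i$, the sequence $\nu^i$ has $i-1$ entries, and $\lambda^{i-1}_+\prec\nu^i\prec\lambda^i_+$. These are the orthogonal Gelfand-Tsetlin patterns; see \cite{P} for character formulas in terms of them.

For $i\ge2$ let $\sigma_i=-1$ if the product of the last entries of $\lambda^i$ and $\lambda^{i-1}$ is negative, and $\sigma_i=1$ otherwise. Let $k_1$ be the only entry of $\lambda^1$, and put $k_i=\sigma_i(|\lambda^i_+|+|\lambda^{i-1}_+|-2|\nu^i|)$. With $m=i-1-\ell(\lambda^{i-1})$ and $d=\ell(\lambda^i)-\ell(\lambda^{i-1})$, define
$$
\delta_i=\begin{cases}
1-(1-t)t^m\kappa(\lambda^i,\nu^i,\lambda^{i-1})&\text{if }d=1,\ m\ge1,\\
1-t&\text{if }d=2,\ m=1,\\
(1-t^m)(1+t^{m-1})&\text{if }d=2,\ m\ge2,\\
1&\text{otherwise.}
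\end{cases}
$$
For a spin weight we always have $m=0$, so all $\delta_i$ are $1$.

\begin{theorem}[Macdonald formula for type $D_n$]\label{typeD}
For every dominant weight $\lambda$,
$$P^D_\lambda=\sum x_1^{k_1}\cdots x_n^{k_n}\prod_{i=2}^n\psi_{\lambda^i_+/\nu^i}\,\psi_{\nu^i/\lambda^{i-1}_+}\,\delta_i ,$$
where the sum is over the patterns of shape $\lambda$.
\end{theorem}
\begin{proof}
It suffices to prove the step from $n-1$ to $n$. Put $(a,b)=(1,-1)$, so that $g=1$. If $\lambda_n=0$, the step follows from \eqref{spec}, Theorem \ref{branch} and Lemma \ref{chain}.

For the other weights, let $\sgn(x_i)=1$ and $\sgn(\bar x_i)=-1$. Let $\chi(y)$ be one of the three functions $\sgn(y)$, $y^{-1/2}$, $\sgn(y)y^{-1/2}$, and put $\chi(Y)=\prod_{y\in Y}\chi(y)$. Consider
$$\Psi^\chi(X)=\sum_{|Y|=|X|}\chi(Y)w_X(Y)\,v(Y).$$
Let $\lambda$ have $|X|$ positive entries. For the first $\chi$ and integral $\lambda$, the coefficient of $[\lambda]$ is $P^D_\lambda-P^D_{\lambda^*}$ by \eqref{def}. For the second and third $\chi$ and a spin weight $\lambda$, the coefficient of $[\lambda+(\frac12,\dots,\frac12)]$ is $P^D_\lambda+P^D_{\lambda^*}$ and $P^D_\lambda-P^D_{\lambda^*}$ respectively. We claim that
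\begin{equation}\label{chi}
\Psi^\chi(X+x)=\sum_{u\in\{x,\bar x\}}\chi(u)\,\Gamma_1(u)\Gamma_0(\bar u)\Psi^\chi(X).
\end{equation}
The first term in the formula for $\Gamma_0$ in Lemma \ref{gamma} produces the left-hand side. By \eqref{w}, the other terms give $\chi(Y)w_X(Y)v(Y+x+\bar x)$, where $X_Y=\{z\}$, multiplied by
$$\sum_{u\in\{x,\bar x\}}\ \sum_{y\in\{z,\bar z\}}\chi(u)\chi(y)\,h(\bar u\bar y).$$
Pair $(u,y)$ with $(\bar u,\bar y)$. The sum then vanishes in all three cases, because
\begin{equation}\label{hh}
h(u)+h(\bar u)=t-1,\qquad u^{1/2}h(u)+u^{-1/2}h(\bar u)=0 .
\end{equation}
This proves \eqref{chi}.

Let $\lambda$ be integral with $\lambda_n>0$. Theorem \ref{branch} and \eqref{chi} give
\begin{align*}
P^D_\lambda+P^D_{\lambda^*}&=\sum_{\ell(\mu)=n-1}(U+\bar U)(P^D_\mu+P^D_{\mu^*})+\sum_{\ell(\mu)=n-2}2(1-t)Z\,P^D_\mu,\\
P^D_\lambda-P^D_{\lambda^*}&=\sum_{\ell(\mu)=n-1}(U-\bar U)(P^D_\mu-P^D_{\mu^*}).
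\end{align*}
Half the sum and half the difference of these equations are the required steps for $\lambda$ and $\lambda^*$.

For spin weights, take half the sum and half the difference of the two remaining cases of \eqref{chi}. Adding $\frac12$ to the entries of $\lambda,\nu,\mu$ does not change the weights $\psi$. It raises $|\lambda|+|\mu|-2|\nu|$ by $\frac12$, and this is cancelled by the factor $u^{-1/2}$.
\end{proof}

\subsection{Type $B_n$}
The dominant weights are those of type $D_n$ with $\lambda_n\ge0$, and the patterns have one more row. For integral $\lambda$, the next theorem is a Hall-Littlewood version of a connection formula of Rains for Koornwinder polynomials \cite[Section 5]{R}.

\begin{theorem}[Macdonald formula for type $B_n$]\label{typeB}
For every dominant weight $\lambda$,
$$P^B_\lambda=\sum_\mu\psi_{\lambda/\mu_+}\,\delta(\lambda,\mu)\,P^D_\mu ,$$
with $P^D_\mu$ given by Theorem \ref{typeD}. The sum is over the dominant weights $\mu\in\lambda+\mathbb Z^n$ of type $D_n$ with $\mu_+\prec\lambda$. Here $\delta(\lambda,\mu)=1-t^{n-\ell(\mu)}$ if $\ell(\mu)<\ell(\lambda)$, and $\delta(\lambda,\mu)=1$ otherwise.
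\end{theorem}
\begin{proof}
Keep $(a,b)=(1,-1)$ and let $|X|=n$. By \eqref{def}, passing from type $D_n$ to type $B_n$ multiplies $w_X(Y)$ by $\prod_{y\in Y}f(y)$. Lemma \ref{residue} gives $S_{X'}(1)=t^{|X'|}-1$. So \eqref{act} with $z=1$ reads
$$\sum_{\ell(\lambda)=k}P^B_\lambda\,[\lambda]=\Gamma_0(1)\Psi_k(X)+(1-t^{n-k+1})\Gamma_1(1)\Psi_{k-1}(X).$$
By \eqref{spec} this is the claim for integral weights. For spin weights, apply $\Gamma_0(1)$ to $\Psi^\chi(X)$ with $\chi(y)=y^{-1/2}$. The first term in Lemma \ref{gamma} produces the polynomials $P^B_\lambda$. The other terms cancel in pairs, by \eqref{w} and the second identity in \eqref{hh}.
\end{proof}

\section{Comparison of the formulas}
In type $A_n$, Klostermann's theorem shows that every $c(C,D)$ is a power of $q$ times a product of cyclotomic polynomials. By Section 4 this remains true in types $B_n$ and $C_n$ at non-special vertices. It also remains true at special vertices with $|C\cap\bar D|\le1$, where $\tilde c(C,D)$ is Macdonald's weight $\psi(C,D)$. In general it fails.

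\begin{corollary}\label{noproduct}
For $C=\{1,2\}$ and $D=\{\bar2,\bar1\}$ at a special vertex,
$$\tilde c(C,D)=(1-t)(1-t^2+t^{2n-2}).$$
For $n\ge4$, in both types, the contribution of the tableau $(C,C,D,D)$ of shape $2\omega_2$ is therefore not a power of $q$ times a product of cyclotomic polynomials.
\end{corollary}
\begin{proof}
In Theorem \ref{special}, the set $S=\emptyset$ gives $(1-t)(1-t^2)$, and $S=C$ gives $t^{2+2(n-2)}(1-t)$. For $n\ge4$ the polynomial $1-t^2+t^{2n-2}$ is not self-reciprocal up to sign. So it has a zero which is not a root of unity.
\end{proof}

In Theorems \ref{typeC}, \ref{typeD} and \ref{typeB}, the coefficient of every term is a polynomial in $t$ with constant term $1$. Setting $t=0$ shows that the number of terms containing $x^\mu$ is exactly the multiplicity of $\mu$ in $V(\lambda)$. The Gaussent-Littelmann formula has more terms in general, as the second example below shows.

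\begin{remark}
For integral weights of types $B_n$ and $D_n$, our products are not quite of Macdonald's form. Let $\mu=\lambda^{i-1}$. When $\kappa\neq0$, the first kind of $\delta_i$ replaces the factor $1-t^{k+1}$ of $\psi_{\lambda^i/\nu^i}$, where $k=m_p(\mu)$, by
$$(1-t^k)+t^k(1-t)(1-t^{N}),\qquad N=m+m_1(\mu)+\dots+m_{p-1}(\mu).$$
Expanding these factors gives products of powers of $t$ and binomials $1\pm t^j$, with at most $2^{n-1}\dim V(\lambda)$ terms.

Some departure from the factors $1-t^j$ is forced on any formula which refines the branching from $D_n$ to $D_{n-1}$. Indeed, for $n\geq 3$ the coefficient of $P^D_0$ in $P^D_{(1,1,0,\dots,0)}$ is $(1-t^{n-1})(1+t^{n-2})$. This increases for small $t>0$, whereas a sum of products of factors $1-t^j$ does not. We do not know whether another index set avoids these factors.
\end{remark}

\section{Examples}
\subsection{Type $B_3$}
The columns $C=\{1,2,3\}$ and $D=\{\bar2,\bar1\}$ meet at a special vertex, and $l(C)=6$. In Theorem \ref{special}, the set $S=\emptyset$ gives $(1-t^3)(1-t^2)$. For $S=\{1,2\}$ we have $e(S)=4$ and $\varphi(S)=1-t$. Hence
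$$c(C,D)=q^6(1-t^2-t^3+t^4).$$
In agreement with Lemma \ref{count}, this is the number of symmetric $3\times3$ matrices over $\mathbb F_q$ whose first two columns are linearly independent.

\subsection{Type $C_3$}
We compute the constant term of $P^C_{(1,1,0)}$.

\textbf{Gaussent-Littelmann formula.} There are six tableaux $(\bar D,D)$, with
$$D=\{\bar2,\bar1\},\ \{\bar3,\bar1\},\ \{\bar3,\bar2\},\ \{3,\bar1\},\ \{2,\bar1\},\ \{3,\bar2\}$$
and $l(D)=0,1,2,2,3,3$. Proposition \ref{nonspecial} gives $c(\bar D,D)=q-1$ each time. Since $\langle\lambda,\rho\rangle=4$, the constant term is $(1-t)(2+2t+t^2+t^3)$.

\textbf{Macdonald formula.} There are two King tableaux of weight zero, the columns $(\bar2,2)$ and $(\bar3,3)$. Both have $\psi_T=1$. Theorem \ref{typeC} gives $(1-t^2)+(1-t^4)$, which is the same polynomial.

\subsection{Type $D_3$}
Four patterns contribute to the coefficient of $x_1$ in $P^D_{(2,1,0)}$. All have $\lambda^1=(1)$:
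$$
\begin{array}{ccc|l}
\nu^3&\lambda^2&\nu^2&\text{weight}\\ \hline
(2,1)&(2,1)&(2)&1-t\\
(2,1)&(2,-1)&(2)&1-t\\
(2,0)&(1,0)&(1)&1-t\\
(1,1)&(1,0)&(1)&1-t^2-(1-t)t^2
\end{array}
$$
The sum is $4-3t-2t^2+t^3$. As the isomorphism $D_3\cong A_3$ requires, this is the coefficient of $y_1^2y_2^2y_3y_4$ in $P_{(3,2,1)}$, for which Macdonald's formula gives $(1-t)^2+(1-t)(1-t^2)+2(1-t^2)$.

\end{document}
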